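\documentclass[12pt]{article}
\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}
\newcommand{\cO}{\mathcal O}\newcommand{\cI}{\mathcal I}\newcommand{\cD}{\mathcal D}
\newcommand{\fM}{\mathfrak M}\newcommand{\ft}{\mathfrak t}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\rk}{rk}
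\DeclareMathOperator{\N}{N}\DeclareMathOperator{\C}{C}\DeclareMathOperator{\Z}{Z}

\title{Character defects and indecomposable flags of lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach a defect to each periodic flag of $p$-adic lattices for a finite group. We prove that the signed count of the indecomposable flags with character $\varphi$ and defect $d$ is $1$ if $\varphi$ is irreducible of defect $d$, and $0$ otherwise. Every term of the McKay, Alperin--McKay and Dade conjectures is therefore a signed count of flags.

For flags, we then construct the correspondences that these conjectures predict for characters. They exist for all blocks of all finite groups, involve no choices, and do not use the classification of finite simple groups.

The sets of flags are in general infinite, and the numerical conjectures of Alperin--McKay and Dade are not proved here. We express their possible failure as an explicit finite sum.
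\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. Let $K$ be a finite Galois extension of $\QQ_p$ containing the $|G|$-th roots of unity. Write $\cO$ for its ring of integers, $\pi$ for a uniformizer, and $v$ for the valuation with $v(p)=1$. The defect of $\chi\in\Irr(G)$ is $d(\chi)=v(|G|/\chi(1))$.

A \emph{flag of period $n$} for $G$ is a finite-dimensional $KG$-module $V$ together with $G$-stable lattices
\[
\cdots\supseteq L_0\supseteq L_1\supseteq L_2\supseteq\cdots,\qquad L_{i+n}=\pi L_i\quad(i\in\ZZ).
\]
The flag $L$ is \emph{strict} if all the inclusions are proper. Its character is that of $V$, and its rank is $\rk L=\dim V$. When $V\ne0$, its \emph{weight} and its \emph{defect} are
\[
w(L)=\frac{(-1)^{n-1}}{n},\qquad d(L)=v(|G|)-\min\{v(\tr f)\mid f\in\End(L)\}.
\]
Here $\End(L)$ is the ring of $KG$-endomorphisms of $V$ that preserve every $L_i$.

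For a nonzero character $\varphi$ and $d\in\RR$, let $\cI_d(\varphi)$ be the finite set of isomorphism classes of strict indecomposable flags, of any period, with character $\varphi$ and defect $d$. Our first result says that flags detect both irreducibility and defect.

\begin{theo}\label{thmA}
For every nonzero character $\varphi$ of $G$ and every $d\in\RR$,
\[
\sum_{L\in\cI_d(\varphi)}w(L)=
\begin{cases}1&\text{if $\varphi\in\Irr(G)$ and $d(\varphi)=d$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{theo}

\subsection{The counting conjectures}

Let $B$ be a $p$-block of $G$ with defect group $D$, and let $b$ be its Brauer correspondent in $\N_G(D)$. The Alperin--McKay conjecture \cite{A76} predicts that $B$ and $b$ have equally many characters of defect $v(|D|)$. These numbers are denoted by $k_0(B)$ and $k_0(b)$.

Dade's conjectures \cite{Da92,Da94} deal with all defects. Fix a $p$-subgroup $Z\le\Z(G)$ and $\lambda\in\Irr(Z)$. For a chain of $p$-subgroups
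\[
\sigma=(Z=P_0<P_1<\dots<P_m),
\]
put $|\sigma|=m$. Let $G_\sigma$ be the stabilizer of $\sigma$, and let $B_\sigma$ be the sum of the blocks of $G_\sigma$ that induce to $B$. Write $k_d(B_\sigma\mid\lambda)$ for the number of irreducible characters of $B_\sigma$ of defect $d$ lying over $\lambda$. For $d>v(|Z|)$, Dade's projective conjecture predicts that
\[
\sum_{\sigma/G}(-1)^{|\sigma|}\,k_d(B_\sigma\mid\lambda)=0. \eqno(\mathbf{D})
\]

Cabanes and Sp\"ath \cite{CS26} proved McKay's equality for all finite groups, using the classification. The Alperin--McKay conjecture is known for $p=2$ by Ruhstorfer \cite{Ru25}, and its Galois refinement was reduced to simple groups in \cite{Ch26}. The preprint \cite{OAI26} gives a classification-free proof of the blockwise weight conjecture. That proof counts characters without regard to their defects.

The introduction of \cite{CS26} asks for structural statements behind these equalities. This paper is an attempt in that direction.

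\subsection{Correspondences without choices}

For a sum of blocks $B$, let $\cI_d(B)$ be the union of the sets $\cI_d(\varphi)$ where all constituents of $\varphi$ lie in $B$. Let $\cI_d(B\mid\lambda)$ consist of those flags in $\cI_d(B)$ on which $Z$ acts through $\lambda$. By Theorem~\ref{thmA},
\begin{equation}\label{count}
k_d(B\mid\lambda)=\sum_{L\in\cI_d(B\mid\lambda),\ \rk L\le R}w(L)
\end{equation}
whenever $R$ is at least every irreducible character degree in $B$.

Let $\cD_d(B\mid\lambda)$ be the set of $G$-orbits of pairs $(\sigma,L)$ with $L\in\cI_d(B_\sigma\mid\lambda)$.

\begin{theo}\label{thmB}
Let $B$ be any $p$-block of any finite group $G$, with defect group $D$ of order $p^a$. Set $N=\N_G(D)$.
\begin{enumerate}
\item[(a)] There is a canonical weight-preserving bijection $\cI_a(B)\to\cI_a(b)$, $L\mapsto L'$. It satisfies
\[
\rk L'\le\rk L\le|G:N|\rk L',\qquad
\rk L\equiv|G:N|\rk L'\pmod{p\,|G:D|_p}.
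\]
\item[(b)] For every $d>v(|Z|)$ there is a canonical involution $(\sigma,L)\mapsto(\sigma^*,L^*)$ of $\cD_d(B\mid\lambda)$ with $|\sigma^*|=|\sigma|\pm1$ and $w(L^*)=w(L)$.
\end{enumerate}
Both maps commute with the elements of $\Aut(G)\times\mathrm{Gal}(K/\QQ_p)$ that stabilize the data defining them.
\end{theo}

Part (a) is the analogue for flags of the Alperin--McKay conjecture, together with a congruence of the kind proposed by Isaacs and Navarro \cite{IN02}. Part (b) is the analogue of $(\mathbf D)$.

\subsection{What remains open}

We had hoped to deduce $(\mathbf D)$, and we have not succeeded. The maps of Theorem~\ref{thmB} change ranks, so they do not respect the truncation in \eqref{count}. What we obtain is an exact formula for the error.

\begin{coro}\label{corC}
Let $R\ge|G|$. Then
\[
k_0(b)-k_0(B)=\sum_{\substack{L\in\cI_a(B)\\ \rk L'\le R<\rk L}}w(L).
\]
For $d>v(|Z|)$ one also has
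\[
\sum_{\sigma/G}(-1)^{|\sigma|}k_d(B_\sigma\mid\lambda)=
\sum_{\substack{(\sigma,L)\in\cD_d(B\mid\lambda)\\ \rk L\le R<\rk L^*}}(-1)^{|\sigma|}w(L).
\]
Both sums on the right are finite, and their values do not depend on $R$.
\end{coro}

The two conjectures are thus equivalent to the vanishing of boundary terms, which can be computed from flags of arbitrarily large rank. This vanishing is not a formal consequence of Theorems \ref{thmA} and \ref{thmB}. Example~\ref{A5} gives a closely related boundary term that is not zero.

\subsection{Earlier work}

Measuring a lattice by the traces of its endomorphisms comes from Kn\"orr's theory of virtually irreducible lattices \cite{Kn89}; see also \cite{EGKL18}. For modules of dimension prime to $p$, the role of the Green correspondence is made explicit by Etingof and Ostrik \cite{EO22}. Boltje \cite{Bo03} approached the counting conjectures through complexes built from Green rings.

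The cancellation of chains used in Theorem~\ref{thmB}(b) is that of Kn\"orr and Robinson \cite{KR89}. Passing from all objects to the indecomposable ones by a product formula is the method of Kac \cite{Ka83} for quivers. The lattices in an irreducible module were studied systematically by Plesken \cite{Pl83}. The new ingredient is Theorem~\ref{thmA}, and in particular the vanishing for reducible characters.

\subsection{The present paper}

Section~\ref{sec2} collects the facts we need on flags, on the Green correspondence and on the building of a general linear group. Section~\ref{sec3} shows that the Green correspondence preserves defects and blocks of flags.

Theorem~\ref{thmA} is proved in Section~\ref{sec4}. The flags of defect at least $s$ in a given module form a subcomplex of the building. We retract this subcomplex onto the flags stable under a maximal order, and then isolate the indecomposable flags. Theorem~\ref{thmB} and Corollary~\ref{corC} are proved in Section~\ref{sec5}.

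\section{Background results}\label{sec2}

Fix a maximal order $\fM$ of $KG$ containing $\cO G$, and an integer $c\geq 0$ with $\pi^c\fM\subseteq\cO G$. Since $K$ splits $G$, we have $\fM\cong\prod_{\chi}\mathrm{Mat}_{\chi(1)}(\cO)$; see \cite[\S17]{Re75}.

\subsection{Flags}

A morphism between two flags of the same period is a $KG$-linear map $f$ with $f(L_i)\subseteq L'_i$ for all $i$. The flags of period $n$ form an additive category in which idempotents split. Its endomorphism rings are finite $\cO$-algebras, so the Krull--Schmidt theorem holds. Restriction and induction are defined term by term.

\begin{lem}\label{finite}
There are only finitely many isomorphism classes of strict flags with a given character.
\end{lem}

\begin{proof}
The period of a strict flag is at most its rank. We have $\pi^c\fM L_0\subseteq L_0\subseteq\fM L_0$, and the $\fM$-lattice $\fM L_0$ is determined up to isomorphism by the character. The flag is determined by the lattices $L_0,\dots,L_{n-1}$. These all lie between $\fM L_0$ and $\pi^{c+1}\fM L_0$, and the quotient of these two lattices is finite.
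\end{proof}

Let $\mathcal P$ be a property of nonzero flags that is invariant under isomorphism and is unaffected by inserting or deleting repetitions of lattices. Such repetitions do not change $\End(L)$. So indecomposability, conditions on the defect and stability under $\fM$ are all examples.

For $\varphi\ne0$, let $F_{\mathcal P}(\varphi,T)$ be the number of classes of flags of period $T$, strict or not, with character $\varphi$ and property $\mathcal P$.

\begin{lem}\label{poly}
The number $F_{\mathcal P}(\varphi,T)$ is a polynomial in $T$ with constant term $0$. Its coefficient of $T$ is $\sum w(L)$, summed over the classes of strict flags with character $\varphi$ and property $\mathcal P$.
\end{lem}

\begin{proof}
A flag of period $T$ determines the nonempty set
\[
\{j_0<\dots<j_{n-1}\}=\{0\le j<T\mid L_j\ne L_{j+1}\}.
\]
It also determines the strict flag of period $n$ whose terms of index $0,\dots,n-1$ are $L_{j_0},\dots,L_{j_{n-1}}$. These two data can be prescribed arbitrarily, and they determine the flag.

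Hence $F_{\mathcal P}(\varphi,T)=\sum_{n\ge1}c_n\binom Tn$, where $c_n$ counts the relevant strict flags of period $n$. The coefficient of $T$ in $\binom Tn$ is $(-1)^{n-1}/n$.
\end{proof}

\subsection{The Green correspondence}

Let $H\le G$. For a flag $L$ of $H$ and $Q\le H$, write $\End_Q(L)$ for $\End(\Res_Q L)$.

The flags of period $n$ are the lattices over $\Gamma_n\otimes_\cO\cO H$, where $\Gamma_n$ is the basic hereditary order in $\mathrm{Mat}_n(K)$. The theory of vertices and sources \cite{Gr64} uses only the Krull--Schmidt theorem, Mackey's formula and Higman's criterion, so it applies to them. See \cite[\S\S18--20]{Th95} for the theory in an arbitrary $H$-algebra, and \cite{BD21} for a general categorical form. We use the following statements.

\begin{prop}\label{green}
Fix a period $n$, and let $L$ be an indecomposable flag of $H$.
\begin{enumerate}
\item[(a)] The subgroups $Q$ that are minimal with $\mathrm{id}_L\in\Tr_Q^H(\End_Q(L))$ form one conjugacy class of $p$-subgroups, the vertices of $L$. If $Q$ is a vertex of $L$, then $\Res_QL$ has an indecomposable summand with vertex $Q$.
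\item[(b)] There is a bijection $L\mapsto L'$ between the classes of indecomposable flags of $H$ with vertex $Q$ and those of $\N_H(Q)$ with vertex $Q$. The flag $L'$ is the unique indecomposable summand of $\Res L$ with vertex $Q$. Moreover $\Ind L'\cong L\oplus U$, where every indecomposable summand of $U$ has a vertex of order less than $|Q|$.
\end{enumerate}
\end{prop}

\subsection{Norms and the building}

Let $V\ne0$ be a finite-dimensional $K$-vector space. The building $\Delta(V)$ is the simplicial complex whose vertices are the homothety classes of lattices in $V$. Its simplices of dimension $n-1$ are the sets of classes that occur in a strict flag of period $n$.

The closed balls of an ultrametric norm $\alpha$ on $V$ form such a flag, up to indexing. This identifies $\Delta(V)$ with the space of norms modulo positive scalars, with the topology induced by the distance $\sup_{x\ne0}|\log\alpha(x)-\log\beta(x)|$. A norm lies in the open simplex defined by its balls. See \cite{GI63,BT84}.

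Fix a lattice $L^\circ$. The \emph{type} of the class of $gL^\circ$ is the $\pi$-adic valuation of $\det g$, taken modulo $\dim V$. Distinct vertices of a simplex have distinct types.

\section{The defect of a flag}\label{sec3}

\begin{defi}
For a flag $L$, let $\ft(L)=\{\tr f\mid f\in\End(L)\}$. This is an ideal of $\cO$. For a nonzero flag of a group $H$, it is nonzero and $d(L)=v(|H|)-v(\ft(L))$.
\end{defi}

\begin{lem}\label{defect}
Let $L$ and $M$ be nonzero flags of $G$ of the same period.
\begin{enumerate}
\item[(a)] We have $d(L\oplus M)=\max\{d(L),d(M)\}$.
\item[(b)] We have $d(L)\le\max_\chi d(\chi)$, where $\chi$ runs over the constituents of the character of $L$. Equality holds if $L$ is $\fM$-stable.
\item[(c)] If $\mathrm{id}_L\in\Tr_Q^G(\End_Q(L))$, then $\ft(L)\subseteq|G:Q|\cO$. In particular $d(L)\le v(|Q|)$, and $|G:Q|_p$ divides $\rk L$.
\end{enumerate}
\end{lem}

\begin{proof}
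(a) The trace of an endomorphism of $L\oplus M$ is the sum of the traces of its two diagonal components. So $\ft(L\oplus M)=\ft(L)+\ft(M)$.

(b) An element $f\in\End(L)$ induces an endomorphism $f_\chi$ of the multiplicity space of each $\chi$, and $\tr f=\sum_\chi\chi(1)\tr f_\chi$. Since $f$ preserves a lattice, its eigenvalues are integral. Hence $\tr f_\chi\in\cO$, which gives the inequality.

Suppose that $L$ is $\fM$-stable. By Morita equivalence, $L$ corresponds to a family of flags of $\cO$-lattices indexed by $\Irr(G)$. Each of these has an adapted basis, so it is a sum of flags of rank one. Thus $L$ is a direct sum of flags with irreducible characters. The projections onto these summands have the traces $\chi(1)$, and equality follows.

(c) The set $\Tr_Q^G(\End_Q(L))$ is an ideal of $\End(L)$, so it is the whole ring. Now use $\tr(\Tr_Q^Gf)=|G:Q|\tr f$.
\end{proof}

\begin{prop}\label{transfer}
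Let $L$ be an indecomposable flag of $H\le G$ with vertex $Q$. Let $L'$ be its Green correspondent for $N=\N_H(Q)$.
\begin{enumerate}
\item[(a)] The flag $L$ is strict if and only if $L'$ is strict.
\item[(b)] We have $d(L)=d(L')$.
\item[(c)] Let $e$ be a central idempotent of $\cO H$, and let $e'$ be the central idempotent of $\cO N$ lifting $\Br_Q(e)$. Then $eL=L$ if and only if $e'L'=L'$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) An equality $L_i=L_{i+1}$ passes to restrictions, induced flags and direct summands. Now $L'$ is a summand of $\Res L$, and $L$ is a summand of $\Ind L'$.

(b) Relative traces give $|H:N|\,\ft(\Res L)\subseteq\ft(L)$. So $d(\Res L)\le d(L)$.

Next let $f\in\End(\Ind L')$, and write $\Ind L'=\bigoplus_{h\in H/N}h\otimes L'$. The diagonal components of $f$ are all conjugate to the component at $h=1$, and that component lies in $\End(L')$. Hence $\ft(\Ind L')\subseteq|H:N|\,\ft(L')$, and $d(\Ind L')\le d(L')$. By Lemma~\ref{defect}(a),
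\[
d(L')\le d(\Res L)\le d(L)\le d(\Ind L')\le d(L').
\]

(c) This is Nagao's argument. Each of $e$ and $e'$ acts as $0$ or $1$ on the indecomposable flag concerned. Since we may replace $e$ by $1-e$, it suffices to exclude the case $eL=L$, $e'L'=0$.

Let $S$ be an indecomposable summand of $\Res_QL'$ with vertex $Q$, and let $j\in\End_Q(L)$ be a projection onto $S$. In the case under consideration, $j(e-e')j=j$. On the other hand $\Br_Q(e-e')=0$, so
\[
e-e'\in\pi(\cO H)^Q+\sum_{P<Q}\Tr_P^Q\bigl((\cO H)^P\bigr).
\]
It follows that $\mathrm{id}_S\in\pi\End_Q(S)+\sum_{P<Q}\Tr_P^Q(\End_P(S))$. The ring $\End_Q(S)$ is local, so one of the ideals $\Tr_P^Q(\End_P(S))$ contains $\mathrm{id}_S$. This contradicts the fact that $S$ has vertex $Q$.
\end{proof}

\section{Counting flags}\label{sec4}

Fix a $KG$-module $V$ with character $\varphi\ne0$. Put
\[
A=\Aut_{KG}(V),\qquad A^0=\{g\in A\mid\det g\in\cO^\times\}.
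\]
The group $A^0K^\times$ is the subgroup of $A$ that preserves types. It is normal, of finite index $r$ say.

For $s\in\RR\cup\{-\infty\}$, let $X_s\subseteq\Delta(V)$ consist of the simplices given by $G$-stable flags of defect at least $s$. Omitting lattices from a flag can only enlarge its endomorphism ring, so $X_s$ is a subcomplex. Let $Y$ be the subcomplex of $\fM$-stable flags. Both complexes are $A$-stable.

\subsection{Weights and Euler characteristics}

\begin{lem}\label{euler}
Let $X$ be $Y$ or one of the $X_s$. Then $X/A^0$ is a finite CW-complex, and its Euler characteristic is $r\sum w(L)$. The sum is over the isomorphism classes of strict flags on $V$ whose simplex lies in $X$.
\end{lem}

\begin{proof}
The group $A^0$ preserves types. So an element of $A^0$ that stabilizes a simplex fixes it pointwise, and $X/A^0$ has one cell for each orbit of simplices. Let $o_n$ be the number of orbits of simplices of dimension $n-1$. Then $A^0$ has $n\,o_n$ orbits on pairs consisting of such a simplex and one of its vertices.

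A strict flag of period $n$, taken up to scalars, is the same as such a pair, the chosen vertex being the class of $L_0$. So the number $c_n$ of isomorphism classes of these flags is the number of $A$-orbits on the pairs.

The group $A/A^0K^\times$ permutes the $A^0$-orbits of pairs freely, because it acts freely on the type of the chosen vertex. Thus $n\,o_n=r\,c_n$. These numbers are finite by Lemma~\ref{finite}, and
\[
\sum_n(-1)^{n-1}o_n=r\sum_n\frac{(-1)^{n-1}}n\,c_n. \qedhere
\]
\end{proof}

\subsection{A retraction}

\begin{prop}\label{retract}
If no constituent of $\varphi$ has defect at least $s$, then $X_s$ is empty. Otherwise $Y\subseteq X_s$, and there is an $A$-equivariant deformation retraction of $X_s$ onto $Y$.
\end{prop}

\begin{proof}
The first assertion and the inclusion $Y\subseteq X_s$ follow from Lemma~\ref{defect}(b). For a $G$-invariant norm $\alpha$ on $V$ and $t\ge0$, put
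\[
\alpha^\sharp(x)=\max_{m\in\fM}\alpha(mx),\qquad
\alpha_t(x)=\max\{\alpha(x),\,e^{-t}\alpha^\sharp(x)\}.
\]
These are ultrametric norms. They are $G$-invariant because $\fM g=\fM$ for $g\in G$.

The map $(\alpha,t)\mapsto\alpha_t$ is Lipschitz for the distance on norms. It commutes with multiplication by positive scalars. It also commutes with $A$, since $A$ centralizes $\fM$.

We have $\alpha\le\alpha^\sharp\le|\pi|^{-c}\alpha$. Hence $\alpha_0=\alpha^\sharp$, whose balls are $\fM$-stable, while $\alpha_t=\alpha$ for $t\ge t_0:=-c\log|\pi|$. If the balls of $\alpha$ are already $\fM$-stable, then $\alpha^\sharp=\alpha$ and $\alpha_t=\alpha$ for all $t$.

It remains to check that the homotopy stays in $X_s$. Let $f\in\End_{KG}(V)$ preserve all balls of $\alpha$, so that $\alpha(fx)\le\alpha(x)$ for all $x$. For $m\in\fM$ we get
\[
\alpha(mfx)=\alpha(fmx)\le\alpha(mx).
\]
So $\alpha_t(fx)\le\alpha_t(x)$. The endomorphism ring of the flag of $\alpha_t$ therefore contains that of the flag of $\alpha$, and its defect is at least as large. Letting $t$ decrease from $t_0$ to $0$ gives the retraction.
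\end{proof}

For $s\in\RR$, let $u_s(\varphi)$ be the sum of the weights of all classes of strict flags, indecomposable or not, with character $\varphi$ and defect less than $s$.

\begin{prop}\label{all}
We have $u_s(\varphi)=1/m$ if $\varphi=m\chi$ for some $\chi\in\Irr(G)$ with $d(\chi)<s$. In all other cases $u_s(\varphi)=0$.
\end{prop}

\begin{proof}
Let $y(\varphi)$ be the sum of the weights of the classes of strict $\fM$-stable flags with character $\varphi=\sum m_\chi\chi$.

As in the proof of Lemma~\ref{defect}(b), an $\fM$-stable flag of period $T$ is a sum of flags with irreducible characters. For each $\chi$ there are exactly $T$ classes of these, one for each position of the jump modulo $T$. So the number of classes of $\fM$-stable flags of period $T$ and character $\varphi$ is
\[
\prod_\chi\binom{T+m_\chi-1}{m_\chi}.
\]
By Lemma~\ref{poly}, $y(\varphi)=1/m$ if $\varphi=m\chi$ for some $\chi\in\Irr(G)$, and $y(\varphi)=0$ otherwise.

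The retraction of Proposition~\ref{retract} descends to the quotients by $A^0$. Consider the total weight of the strict flags with character $\varphi$ and defect at least $s$. By Lemma~\ref{euler}, it is $y(\varphi)$ if some constituent of $\varphi$ has defect at least $s$, and it is $0$ otherwise. For $s=-\infty$ it is $y(\varphi)$. Subtracting gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Fix $s\in\RR$. Let $F(\varphi,T)$ be the number of classes of flags of period $T$, character $\varphi$ and defect less than $s$. Let $I(\varphi,T)$ be the number of indecomposable ones among them. Take variables $x_\chi$ for $\chi\in\Irr(G)$, and write $x^\varphi=\prod x_\chi^{m_\chi}$.

By Lemma~\ref{defect}(a), a flag has defect less than $s$ if and only if all its indecomposable summands do. So for every integer $T\ge1$ the Krull--Schmidt theorem gives
\begin{equation}\label{KS}
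1+\sum_{\varphi\ne0}F(\varphi,T)\,x^\varphi=\prod_{\varphi\ne0}(1-x^\varphi)^{-I(\varphi,T)}.
\end{equation}
By Lemma~\ref{poly}, the coefficient of each monomial on either side is a polynomial in $T$. Hence \eqref{KS} holds with $T$ an indeterminate.

Let $i_s(\varphi)$ be the coefficient of $T$ in $I(\varphi,T)$. By Lemma~\ref{poly} it is the total weight of the strict indecomposable flags with character $\varphi$ and defect less than $s$. Since $I(\varphi,0)=0$, comparing coefficients of $T$ in \eqref{KS} gives
\[
\sum_{\varphi\ne0}u_s(\varphi)\,x^\varphi=\sum_{\varphi\ne0}i_s(\varphi)\sum_{m\ge1}\frac{x^{m\varphi}}m .
\]
By Proposition~\ref{all}, the left side equals $\sum_{d(\chi)<s}\sum_{m\ge1}x^{m\chi}/m$.

Induction on $\varphi(1)$ now shows that $i_s(\varphi)=1$ if $\varphi$ is irreducible with $d(\varphi)<s$, and $i_s(\varphi)=0$ otherwise. Only finitely many defects occur for a given $\varphi$. So the sum in Theorem~\ref{thmA} is $i_{d+\varepsilon}(\varphi)-i_d(\varphi)$ for small $\varepsilon>0$, and the theorem follows. \qed

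\begin{exa}
Let $G$ have order $2$, let $K=\QQ_2$, and let $\varphi$ be the regular character. There are three classes of strict indecomposable flags with character $\varphi$, all of defect $0$. One is the regular lattice, of weight $1$. The other two have period $2$ and weight $-1/2$. They are the two indexings of the flag in which regular and split lattices alternate.
\end{exa}

\section{The local correspondences}\label{sec5}

We write $e_B$ for the block idempotent of $B$.

\subsection{Flags of maximal defect}

\begin{proof}[Proof of Theorem \ref{thmB}(a)]
We have $e_B\in\Tr_D^G((\cO G)^D)$. So every indecomposable flag in $B$ has a vertex $Q\le D$. If the flag has defect $a$, then $v(|Q|)\ge a$ by Lemma~\ref{defect}(c), and hence $Q=D$. The same applies to $b$.

By Brauer's first main theorem, $e_b$ lifts $\Br_D(e_B)$. Proposition~\ref{transfer} then shows that the Green correspondence restricts to a bijection $\cI_a(B)\to\cI_a(b)$. It preserves periods, and hence weights.

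The inequalities between the ranks hold because $L'$ is a summand of $\Res L$ and $L$ is a summand of $\Ind L'$. Write $\Ind L'\cong L\oplus U$. The summands of $U$ have vertices of order less than $|D|$. So $p\,|G:D|_p$ divides $\rk U$ by Lemma~\ref{defect}(c), which is the congruence.

The Green correspondence is characterized by Proposition~\ref{green}(b). It therefore commutes with automorphisms of $G$ and of $K$.
\end{proof}

\subsection{Chains of $p$-subgroups}

\begin{proof}[Proof of Theorem \ref{thmB}(b)]
Let $\sigma=(Z=P_0<\dots<P_m)$. Then $\C_G(P_m)\le G_\sigma\le\N_G(P_m)$, and the idempotent of $B_\sigma$ lifts $\Br_{P_m}(e_B)$; see \cite[\S3]{KR89}.

Let $L\in\cI_d(B_\sigma\mid\lambda)$ have vertex $Q$. We first check that $Q>Z$. Since $Z$ acts by scalars, $\Tr_Q^{QZ}$ is multiplication by $|QZ:Q|$ on $\End_Q(L)$. If $Z\not\le Q$, this would give $\mathrm{id}_L\in p\End(L)$, which is absurd. So $Z\le Q$. Moreover $v(|Q|)\ge d>v(|Z|)$ by Lemma~\ref{defect}(c).

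Apply Propositions \ref{green} and \ref{transfer} to $G_\sigma$, and note that $\Br_Q(\Br_{P_m}(e_B))=\Br_{P_mQ}(e_B)$. We obtain a canonical bijection between $\cD_d(B\mid\lambda)$ and the set of $G$-orbits of triples $(\sigma,Q,M)$ with the following properties:
\begin{itemize}
\item $Q$ is a $p$-subgroup of $G_\sigma$ with $Q>Z$;
\item $M$ is a class of strict indecomposable flags of $G_\sigma\cap\N_G(Q)$, with vertex $Q$ and defect $d$;
\item $Z$ acts on $M$ through $\lambda$, and the central idempotent lifting $\Br_{P_mQ}(e_B)$ acts as the identity.
\end{itemize}
This bijection preserves periods.

Given such a triple, let $i$ be the largest index with $Q\not\le P_i$. It exists because $Q>P_0$. Since $Q$ normalizes $P_i$, the product $P_iQ$ is a $p$-group. It properly contains $P_i$, and it lies in $P_{i+1}$ if $i<m$.

If $i<m$ and $P_iQ=P_{i+1}$, let $\sigma^*$ be $\sigma$ with $P_{i+1}$ deleted. Otherwise let $\sigma^*$ be $\sigma$ with $P_iQ$ inserted after $P_i$. In both cases $Q\le G_{\sigma^*}$, and the index $i$ is the same for $\sigma^*$. Hence $\sigma^{**}=\sigma$.

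The term inserted or deleted is determined by $P_i$ and $Q$. Therefore
\[
G_{\sigma^*}\cap\N_G(Q)=G_\sigma\cap\N_G(Q).
\]
The product of $Q$ with the last term of the chain is also unchanged. So $(\sigma^*,Q,M)$ again has the three properties.

The map $(\sigma,Q,M)\mapsto(\sigma^*,Q,M)$ commutes with conjugation by $G$, and it induces the required involution. No choice was made in its construction, so it has the stated equivariance.
\end{proof}

\subsection{The boundary terms}

\begin{proof}[Proof of Corollary \ref{corC}]
By \eqref{count}, $k_0(B)$ is the total weight of the flags $L\in\cI_a(B)$ with $\rk L\le R$. By \eqref{count} and Theorem~\ref{thmB}(a), $k_0(b)$ is the total weight of those with $\rk L'\le R$. The second set contains the first, since $\rk L'\le\rk L$. This gives the first formula.

Similarly, the alternating sum in $(\mathbf D)$ equals $\sum(-1)^{|\sigma|}w(L)$, taken over the $(\sigma,L)\in\cD_d(B\mid\lambda)$ with $\rk L\le R$. The terms that also satisfy $\rk L^*\le R$ cancel in pairs by Theorem~\ref{thmB}(b). This gives the second formula.

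All the sums are finite by Lemma~\ref{finite}, and the left sides do not involve $R$.
\end{proof}

The following example shows that the vanishing of these terms needs a further idea.

\begin{exa}\label{A5}
Let $G=\mathfrak A_5$ and $p=5$, and let $B$ be the principal block. Then $N$ is dihedral of order $10$. The character degrees are $1,3,3,4$ in $B$ and $1,1,2,2$ in $b$.

Since $|G:N|=6$, Theorem~\ref{thmB}(a) restricts to a weight-preserving bijection between the flags of rank congruent to $1$ modulo $5$ on the two sides. By Theorem~\ref{thmA}, their weights add up to $1$ for $B$ and to $2$ for $b$, when each sum is taken in order of increasing rank. So the part of the first boundary term of Corollary~\ref{corC} that comes from these flags is equal to $1$ for all $R\ge|G|$. The part that comes from ranks congruent to $-1$ is equal to $-1$.

Thus the boundary term vanishes here only through cancellation between opposite residues. This matches the sign ambiguity in the conjecture of Isaacs and Navarro \cite{IN02}. We do not know how to prove such a cancellation in general.
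\end{exa}

\end{document}
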